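\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{df}{Definition}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\J}{\mathbb{J}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\rat}{\mathcal{R}}
\newcommand{\cls}{\mathbf{Q}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\res}{\operatorname*{Res}}

\begin{document}

\title[Counting Critical Points]{Counting Critical Points in Best Rational
Approximation to Hyperelliptic Functions in $L^2$ of the Circle}
\author{Claude}
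\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the critical points, with their Morse indices, in best $L^2$
rational approximation of large degree $n$ on the unit circle to a root $f$ of
a quadratic equation with holomorphic coefficients. The $2g+2$ branch points of
$f$ may lie anywhere in the disk. Outside exceptional degrees, the critical
points correspond one-to-one to the solutions of an equation $A(x)=\theta_n$,
where $A$ is an explicit map into a torus of dimension $2g$ and $\theta_n$ is an
arithmetic progression. For almost every $f$, their number is therefore bounded
and quasi-periodic in $n$. Asymptotic uniqueness, which is known for two branch
points, fails for almost every position of four or more. With four branch
points, uniqueness of a local minimum fails as well. For Markov functions of
this type on several intervals we obtain a criterion for asymptotic uniqueness
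that depends on the support alone.
\end{abstract}

\maketitle

\section{Introduction}

Least squares approximation on the unit circle by rational functions of
prescribed degree is an old problem of function theory. In System Theory it is
the problem of $H^2$-optimal model reduction \cite{GAB}. The criterion is not
convex, and the algorithms in common use stop at a stationary point of the
error, a so-called \emph{critical point}. One therefore wants to know how many
critical points there are, and which of them are local minima.

Most work on this question looks for conditions under which there is only one.
The index theorem of Baratchart and Olivi \cite{BO} reduces uniqueness to a local
study of the Hessian. In this way uniqueness was obtained for Markov functions
with small support \cite{BW} and, in all large degrees, for the exponential
\cite{BSW} and for Markov functions of Szeg\H{o} class \cite{BStW01}. Baratchart
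and Yattselev \cite{BY} extended the last result to Cauchy transforms of complex
measures on a segment. Their paper is the starting point of ours.

The Cauchy transforms in these theorems are singular along a single segment.
For functions with more branch points the behavior of the error is known, but
not the number of critical points. Baratchart, Stahl, and Yattselev \cite{BSY}
found the limit distribution of the poles and the $n$-th root of the error, and
they point to uniqueness as a largely open problem. Yattselev \cite{Y} obtained
strong asymptotics for Markov functions on several intervals. In another
direction, Lagauw, Kayser, and De Moor \cite{LKD} counted the complex solutions
of the critical equations for a generic rational function; this count includes
solutions that are not admissible approximants. To our knowledge, it has not
been decided whether asymptotic uniqueness persists beyond two branch points,
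nor whether the number of critical points stays bounded.

We answer both questions for functions with two-sheeted branching. The answer is
an exact count. If there are $2g+2$ branch points, the problem in large degree
reduces to a system of $2g$ real equations in which the degree appears only on
the right-hand side. The Morse indices are those of an explicit quadratic form.
The number of critical points is generically bounded, and it equals one when
$g=0$. When $g\geq1$ it generically exceeds one for a set of degrees of positive
density.

Our method does not compare critical points with interpolants of lower degree,
as is done in \cite{BSW,BStW01,BY}. We lift the linearized error to the double
cover of the disk. The product of its two branches is, up to an exponentially
small factor, a polynomial of degree at most $g$. The zeros of this polynomial
are then constrained by period conditions. For Pad\'e approximants, whose
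interpolation points are given, this mechanism is classical and leads to the
Jacobi inversion problem \cite{NS,St,Su}; see also \cite{Y}, and \cite{Wi} for
the use of characters. Here the interpolation points are unknown. As a result,
Abel's map is replaced by a map which is harmonic but not holomorphic, and which
can fold. A residue computation identifies its Jacobian with the limit of the
Hessian.

Let us say what is not done here. We do not treat branching of higher order, nor
densities that are merely continuous. Degrees in which the limit system is
degenerate, or exponentially close to being so, are left out of the count. For
generic complex branch points we prove that the critical point is not unique for
every $g\geq1$, but that the local minimum is not unique only for $g=1$.

Section~\ref{sec:main} contains the statements. Section~\ref{sec:crit} attaches
a divisor to each critical point, Section~\ref{sec:period} reduces the problem to
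finite dimension, and Section~\ref{sec:hess} computes the Hessian. The theorems
are proved in Sections~\ref{sec:proofs} and~\ref{sec:markov}.

\section{Notation and Main Results}
\label{sec:main}

Let $\D$ be the unit disk, $\T$ the unit circle, and $\lambda$ the normalized
arclength on $\T$. We write $L^2=H^2\oplus\bar H_0^2$, where $H^2$ is the Hardy
space, and $F=F_++F_-$ for the corresponding splitting of a function. The norm of
$L^2$ is $\|\cdot\|$, and $F^\sigma(z):=z^{-1}\overline{F(1/\bar z)}$. Let
$\rat_n$ be the set of rational functions of degree at most $n$ in $\bar H_0^2$.

Fix a non-rational $f\in\bar H_0^2$. A \emph{critical point of degree $n$} is a
stationary point of $r\mapsto\|f-r\|^2$ on the manifold
$\rat_n\setminus\rat_{n-1}$. These are the irreducible critical points of
\cite{BY}; for the reducible ones see the end of Section~\ref{sec:apriori}. The
\emph{Morse index} of a critical point is the number of negative squares of the
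Hessian. Best approximants from $\rat_n$ exist, and they are critical points of
degree $n$, as are all local minima \cite{B06}. If $f$ has real Fourier
coefficients, a critical point with real coefficients is called \emph{real}.
Real critical points are the stationary points of the problem restricted to real
coefficients. A \emph{Markov function} is the Cauchy transform
$\int(z-t)^{-1}d\mu(t)$ of a positive measure compactly supported in $(-1,1)$.

The following three results are the closest to ours. They are not used in the
proofs.

\begin{thmA}[\cite{BStW01,BY}]
Let $f$ be the Cauchy transform of a measure on a segment of $(-1,1)$. If the
measure is positive and of Szeg\H{o} class, there is exactly one real critical
point in each large degree. If its density with respect to the arcsine
distribution is Dini-continuous and non-vanishing, with an argument of bounded
variation, there is exactly one critical point in each large degree.
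\end{thmA}

\begin{thmB}[\cite{BSY}]
Let $f$ be holomorphic in $\{|z|\geq1\}$ and continue meromorphically into
$\overline\D$ apart from a finite non-empty set of branch points. Then the poles
of every sequence of critical points are asymptotically distributed according to
the Green equilibrium measure of the cut of minimal Green capacity.
\end{thmB}

\begin{thmC}[\cite{BStW99}]
For each $n_0$ there is a Markov function of Szeg\H{o} class with at least two
best approximants in each odd degree up to $n_0$. There are Markov functions of
irregular measures for which uniqueness fails in infinitely many degrees.
\end{thmC}

\begin{df}[Class $\cls_g$]
Let $f$ be holomorphic in $\{|z|\geq1\}$ and vanish at infinity. We write
$f\in\cls_g$ if
\[
af^2+bf+c=0\quad\text{on }\T,
\]
where $a,b,c$ are holomorphic in $\overline\D$, the discriminant
$\Delta=b^2-4ac$ has $2g+2$ zeros $\beta_j$ in $\D$, all simple, and $a\Delta$
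has no zero on $\T$.
\end{df}

Put $P(z)=\prod(z-\beta_j)$. Let $w\sim z^{g+1}$ be the branch of $\sqrt P$ in a
neighborhood of $\{|z|\geq1\}$, and let
$\widetilde w(z)=z^{g+1}\overline{w(1/\bar z)}$. Then
\begin{equation}\label{eq:rho}
2af+b=\rho w\quad\text{on }\T,\qquad\Delta=\rho^2P,
\end{equation}
where $\rho$ is holomorphic and zero-free in $\overline\D$. The class contains
$1/w$. More generally it contains $(e^s/w)_-$ for $s$ holomorphic in
$\overline\D$, which is a Cauchy integral over arcs joining the $\beta_j$ in
pairs.

\subsection{The limit problem}
Let $S_0=\{(z,y):y^2=P(z),\ |z|\leq1\}$, with boundary circles
$\T^\pm=\{(z,\pm w(z)):z\in\T\}$. Let $S$ be the surface obtained by attaching
the disk $\{1\leq|z|\leq\infty\}$ to $S_0$ along $\T^+$. The function
$F=(-b+\rho y)/(2a)$ is meromorphic on $S_0$ and equals $f$ on $\T^+$. We denote
its polar divisor by $\Lambda$.

Let $v$ be harmonic on $S_0$ except for logarithmic poles with integer
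coefficients. Its \emph{flux} is $\frac1{2\pi}\int{*dv}$ taken counterclockwise
along $\T^-$, or along a curve just inside it. If the flux is an integer, then
\[
\chi(v):\ \gamma\longmapsto\frac1{2\pi}\int_\gamma*dv\pmod 1
\]
is a character of $H_1(S_0,\Z)$ that vanishes on $\T^-$. Such characters form a
torus $\J$ of dimension $2g$. We have $\chi(v)=0$ if and only if $v=\log|Z|$ for
a single-valued meromorphic function $Z$. We use three kinds of functions $v$.

\begin{itemize}
\item The harmonic function $u$ vanishes on $\T^-$, equals a constant $-u_0<0$ on
$\T^+$, and has flux $1$.
\item For $\xi\in S\setminus\T^-$, the function $v_\xi$ has the singularity
$\log|\cdot-\xi|$ if $\xi\in S_0$, and no other. It vanishes on $\T^-$ and equals
$\log|m_\xi|$ on $\T^+$. Here $m_\xi$ is a polynomial of degree one vanishing at
$z(\xi)$, or a constant if $z(\xi)=\infty$, scaled so that the flux is $0$.
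\item The function $v_f$ has the singularities of $\log|F|$ at the poles of $F$,
and no others. It equals $\log|\rho w/a|$ on $\T^-$ and $\log(C_f/|w|)$ on
$\T^+$. The constant $C_f>0$ is chosen so that the flux is the winding number of
$\rho w/a$ along $\T$.
\end{itemize}
For $x=(x_1,\dots,x_g)\in S^g$ we set
\[
\alpha(\xi)=\chi(v_\xi),\qquad A(x)=\sum_{j=1}^g\alpha(x_j),\qquad
\omega=\chi(u),\qquad\tau=\chi(v_f),\qquad\theta_n=-n\omega-\tau.
\]
Proposition~\ref{prop:dA} expresses $d\alpha$ by explicit integrals, and shows
that $A$ is real-analytic up to the boundary of $S^g$.

Write $z_j=z(x_j)$ and $y_j=y(x_j)$. Let $Y_0$ be the set of $x$ such that
$z_i=z_j$ for some $i\neq j$, or $z_i=1/\bar z_j$ for some $i,j$, possibly equal.
Let $Y$ be the union of $Y_0$ and the set where $dA$ is singular, and put
$\Sigma=A(Y)$. For $x\notin Y_0$ let $m=\prod m_{x_j}$ and
$\widetilde m(z)=z^g\overline{m(1/\bar z)}$, and define a real quadratic form on
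$H^2$ by
\begin{equation}\label{eq:Q}
Q_x(\varphi)=\|\varphi\|^2
+\re\int_\T z\varphi^2\,\frac{\widetilde m\,w}{m\,\widetilde w}\,d\lambda
-\re\sum_{|z_j|<1}y_j\,
\frac{\widetilde m(z_j)\,\varphi(z_j)^2}{\widetilde w(z_j)\,m'(z_j)}.
\end{equation}
Multiplying $m$ by a constant amounts to rotating $\varphi$. Let $\iota(x)$ be
the number of negative squares of $Q_x$. Apart from $\tau$ and $C_f$, all these
data depend on the branch points only.

\subsection{Results}
Our main result is the following.

\begin{thm}\label{thm:main}
Let $f\in\cls_g$, and let $n\to\infty$ through a set of degrees along which
$\dist(\theta_n,\Sigma)\geq e^{-o(n)}$. For all large $n$ in this set, the
critical points of degree $n$ are in one-to-one correspondence with the unordered
solutions $x\in S^g$ of
\begin{equation}\label{eq:model}
A(x)=\theta_n.
\end{equation}
The critical point $r$ attached to $x$ is nondegenerate. Its Morse index is
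$\iota(x)$, which is at most $g$. Moreover, for some $\kappa<1$,
\begin{equation}\label{eq:err}
|f-r|=\bigl(C_f+O(\kappa^n)\bigr)\,e^{-nu_0}\,|m/w|\quad\text{on }\T.
\end{equation}
\end{thm}

If $g=0$, then $S^g$ and $\J$ are points and $\Sigma$ is empty. We get uniqueness
in all large degrees, in agreement with Theorem~A.

For $\theta\notin\Sigma$, let $N_i(\theta)$ be the number of unordered $x$ with
$A(x)=\theta$ and $\iota(x)=i$. Call a degree $n$ \emph{regular} for $f$ if
$\theta_n\notin\Sigma$, all critical points of degree $n$ are nondegenerate, and
exactly $N_i(\theta_n)$ of them have index $i$, for each $i$. The components of
$\J\setminus\Sigma$ will be called \emph{chambers}.

\begin{thm}\label{thm:count}
The set $\Sigma$ is closed and has measure zero. There are finitely many
chambers. On each of them the $N_i$ are finite constants and $N_0\geq1$.
Furthermore:
\begin{itemize}
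\item[(i)] Let $f\in\cls_g$. For almost every polynomial $s$ of degree at most
$g$, all large degrees are regular for $(e^sf)_-\in\cls_g$. In particular, the
number of critical points of this function remains bounded as $n\to\infty$.
\item[(ii)] For almost every $(\beta_j)\in\D^{2g+2}$ and every $f\in\cls_g$ with
these branch points, the regular degrees have density one. The degrees for which
$\theta_n$ lies in a given chamber have density equal to the Haar measure of that
chamber.
\end{itemize}
\end{thm}

The next theorem shows that Theorem~A does not extend to positive genus.

\begin{thm}\label{thm:fail}
Let $g\geq1$. For every choice of branch points there is a chamber with
$N_1\geq1$. If $g=1$, there is also a chamber with $N_0\geq2$.

Consequently, for almost every $(\beta_j)\in\D^{2g+2}$, every $f\in\cls_g$ with
these branch points has more than one critical point in a set of degrees of
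positive density. If $g=1$, it has more than one local minimum in a set of
degrees of positive density.
\end{thm}

Real branch points are not generic, and for them both behaviors occur. Let
$\beta_1<\dots<\beta_{2g+2}$ be real and
$E=\bigcup_j[\beta_{2j-1},\beta_{2j}]$. Let $\mathbf M(E)$ be the set of Markov
functions with support $E$ that belong to $\cls_g$ with these branch points and
with $a,b,c$ real on the real axis. The part of $S_0$ above each of the $g$
closed gaps of $E$ is an oval. Let $X_\R\subset S^g\setminus Y_0$ be the product
of these ovals. For $x\in X_\R$ we take $m$ real, and let $Q_x^\R$ be the
restriction of $Q_x$ to functions with real Taylor coefficients.

\begin{thm}\label{thm:markov}
Let $f\in\mathbf M(E)$.
\begin{itemize}
\item[(i)] If $Q_x^\R$ is positive definite for all $x\in X_\R$, then $f$ has
exactly one real critical point in each large degree.
\item[(ii)] Suppose that some $Q_x^\R$ takes a negative value, and that the
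masses of the $g+1$ intervals under the Green equilibrium measure of $E$ in $\D$
are rationally independent. Then $f$ has several real critical points in a set of
degrees of positive lower density.
\item[(iii)] Let $E=[-\beta',-\beta]\cup[\beta,\beta']$ and
\[
\Xi=\beta\beta'\int_\T\frac{1+\re z}{|z-\beta^2|\,|z-\beta'^2|}\,d\lambda(z).
\]
If $\Xi<1$, the hypothesis of {\rm(i)} holds. If $\Xi>1$, the function
$(z^2-\beta\beta'-w(z))/z\in\mathbf M(E)$ has at least two best approximants in
every large odd degree.
\end{itemize}
\end{thm}

Both cases of (iii) occur, since $\Xi\to\beta^2/(1-\beta^2)$ as $\beta'\to\beta$.
The second case should be compared with Theorem~C: here a single algebraic Markov
function has several best approximants in all large odd degrees.

In the proofs, $C>0$ and $\kappa<1$ are constants independent of $n$ that may
increase from one line to the next. Thus a factor $e^{o(n)}$ in front of
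$\kappa^n$ can be dropped for large $n$.

\section{Critical Points}
\label{sec:crit}

\subsection{An a priori factorization}
\label{sec:apriori}

Let $r=p/q\in\rat_n\setminus\rat_{n-1}$, and let $B$ be a Blaschke product with
the zeros of $q$. The tangent space at $r$ consists of the quotients by $q^2$ of
the polynomials of degree less than $2n$. Its orthogonal complement in
$\bar H_0^2$ is $\bar B^2\bar H_0^2$. So $r$ is critical if and only if
$B^2(f-r)\in\bar H_0^2$. This is the classical double interpolation property
\cite[Sec.~3]{BY}.

Accordingly, we call $(\Pi,B)$ a \emph{critical pair of degree $n$} if $B$ is a
Blaschke product of degree $n$, $\Pi\in H^2$, and
\[
G:=B^2f-\Pi B\in\bar H_0^2.
\]
Pairs that differ by a unimodular factor are identified. Since
$Bf-\Pi=\bar BG\in\bar H_0^2$, we have $\Pi=(Bf)_+$, which is holomorphic in
$\overline\D$. The critical points of degree $n$ are the quotients $\Pi/B$ of the
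critical pairs without common zeros in $\D$. For a critical pair we put
\[
e=f-\Pi/B=\bar B^2G,\qquad N=-(a\Pi^2+b\Pi B+cB^2)/\rho .
\]
The function $N$ is holomorphic in $\overline\D$. Let $\W$ be the Wiener algebra
of absolutely convergent Fourier series on $\T$.

\begin{prop}\label{prop:apriori}
For large $n$, every critical pair of degree $n$ satisfies
$\|e\|_\W\leq\kappa^n$. The function $\eta=\log(1-ae/(\rho w))$ satisfies
$\|\eta\|_\W\leq\kappa^n$, and there is a non-zero polynomial $m$ of degree at
most $g$ such that
\begin{equation}\label{eq:fact}
N=m\exp(\eta_+),\qquad G=\frac mw\exp(-\eta_-).
\end{equation}
\end{prop}

\begin{proof}
Choose $r_0<r_1<r_2<1$ such that $f$ is holomorphic in $\{|z|\geq r_0\}$. The
function $U=Be=(Bf)_-$ is the Cauchy integral of $Bf$ over $\{|z|=r_0\}$. Hence
$|U|\leq C$ in $\{|z|\geq r_1\}$, whatever $B$ is. As $U=G/B$, it has at least
$n$ zeros in $\{1<|z|\leq\infty\}$. Schwarz's lemma in the disk
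$\{r_1<|z|\leq\infty\}$ gives $|U|\leq C\kappa^n$ for $|z|\geq r_2$, so
$\|U\|_\W\leq C\kappa^n$. Since $\int|B'|\,d\lambda=n$, Hardy's inequality
\cite[Sec.~3.6]{Du} gives $\|B\|_\W\leq1+\pi n$. The bounds on $e=\bar BU$ and on
$\eta$ follow.

Substitute $\Pi=B(f-e)$ in $N$ and use \eqref{eq:rho}. We get
$N=B^2e\,(w-ae/\rho)=wG\exp\eta$. Thus $N\exp(-\eta_+)=wG\exp(\eta_-)$. The left
side has no Fourier coefficients of negative index, and the right side has none
of index greater than $g$. So both equal a polynomial $m$ of degree at most $g$.
It is not zero because $f$ is not rational.
\end{proof}

By \cite[Prop.~2]{BY}, a reducible critical point in degree $n$ is a critical
point of some degree $n-l$ for which $G$ has $l$ additional zeros outside
$\overline\D$. Then $U$ still has $n$ zeros, so the error tends to zero and
$n-l\to\infty$. Now \eqref{eq:fact} gives $l\leq g$. The boundedness in
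Theorem~\ref{thm:count}(i) therefore extends to reducible critical points.

\subsection{The divisor of a critical pair}

For a function $Z$ on $S_0$, let $Z^*(z,y)=Z(z,-y)$, and let $Z^\pm$ be its
values on $\T^\pm$, viewed as functions on $\T$.

\begin{lem}\label{lem:module}
The projection of $\Lambda$ to $\D$ is the zero divisor of $a$. The meromorphic
functions in the interior of $S_0$ with poles bounded by $\Lambda$ are exactly
the functions $Z=\Pi-BF$ with $\Pi$ and $B$ holomorphic in $\D$. Moreover,
\begin{equation}\label{eq:norm}
B=\frac{a(Z^*-Z)}{\rho y},\qquad aZZ^*=a\Pi^2+b\Pi B+cB^2.
\end{equation}
\end{lem}

\begin{proof}
Poles of $F$ lie above zeros of $a$. If such a zero is not a branch point, then
$b\neq0$ there, and $F$ has a pole on exactly one sheet, of the same order as the
zero. If it is a branch point, then $b=0$ there. Since $\Delta$ has a simple
zero, so does $a$, and $F$ has a simple pole at the ramification point. This
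proves the first assertion.

The identities \eqref{eq:norm} are immediate for $Z=\Pi-BF$. Conversely, if the
poles of $Z$ are bounded by $\Lambda$, then $a(Z^*-Z)$ is holomorphic and odd in
$y$. So the first formula defines a holomorphic function $B$ of $z$. The function
$\Pi=Z+BF$ is even in $y$ and its poles are bounded by $\Lambda$. By the above
description of $\Lambda$, it has none.
\end{proof}

Let $(\Pi,B)$ be a critical pair of large degree $n$, and put $Z=\Pi-BF$. Since
$F^+-F^-=\rho w/a$, we have
\begin{equation}\label{eq:Zpm}
Z^+=-Be,\qquad Z^-=\frac{\rho w}{a}\,B\exp\eta,\qquad
\frac{Z^+}{Z^-}=1-\exp(-\eta).
\end{equation}
By Lemma~\ref{lem:module} and \eqref{eq:fact}, the effective divisor
$(Z)+\Lambda$ projects onto the zeros of $m$ in $\overline\D$. It does not meet
$\T^-$. Add to it the zeros of $m$ outside $\overline\D$, counting $\infty$ with
multiplicity $g-\deg m$. We obtain an unordered $g$-tuple $x$ of points of $S$,
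which we call the \emph{divisor} of the pair. The polynomial $m$ is a constant
multiple of $\prod m_{x_j}$.

For $\eta\in\W$, let $v^\eta$ be the harmonic function on $S_0$ with flux $0$
that equals $\re\eta$ on $\T^-$ and $\mathrm{const}-\re\eta_-$ on $\T^+$. Its
periods give a bounded real-linear map $\ell$ from $\W$ to the Lie algebra of
$\J$, with $\chi(v^\eta)=\ell(\eta)$ modulo the lattice. Put
\[
V(x,\eta)=nu+v_f+\sum_jv_{x_j}+v^\eta .
\]

\begin{prop}\label{prop:divisor}
For a critical pair of large degree $n$ with divisor $x$,
\begin{equation}\label{eq:exact}
\log|Z|=V(x,\eta)\qquad\text{and}\qquad A(x)+\ell(\eta)=\theta_n.
\end{equation}
In particular, $\dist(A(x),\theta_n)\leq\kappa^n$.
\end{prop}

\begin{proof}
The functions $\log|Z|$ and $V$ have the same singularities. By \eqref{eq:Zpm}
they agree on $\T^-$ and have the same flux. On $\T^+$ we have $|Z|=|G|$, so by
\eqref{eq:fact} they differ there by a constant. Their difference is thus a
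multiple of $u$ with zero flux, and it vanishes. The second equation says that
$\chi(V)=0$.
\end{proof}

\section{The Period Map}
\label{sec:period}

\subsection{The differential of $A$}

Let $h$ be a real trigonometric polynomial of degree at most $g$. Put
\[
H=z^gh,\qquad k=\frac{H}{y\,\widetilde w}.
\]
Then $k\,dz$ is a holomorphic differential on $S_0$. Since
$w\widetilde w=z^{g+1}|P|$ on $\T$, we have $zk=\pm h/|P|$ on $\T^\pm$. We write
$k_\pm$ for the two Hardy parts of the restriction of $k$ to $\T^+$. Let
\[
\Hs=\Bigl\{h:\ \int_\T\frac h{|P|}\,d\lambda=0\Bigr\},
\]
a real vector space of dimension $2g$. For $h\in\Hs$,
\begin{equation}\label{eq:kpm}
2\re(zk_+)=\frac h{|P|}\quad\text{on }\T,\qquad
k_-(z)=z^{-2}\,\overline{k_+(1/\bar z)}.
\end{equation}
Therefore the formulas
\[
\Omega_h=(k-k_+)\,dz\quad\text{on }S_0,\qquad
\Omega_h=k_-\,dz\quad\text{on }S\setminus S_0
\]
define a holomorphic differential on $S$. It extends across $\T^-$.

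\begin{prop}\label{prop:dA}
The cotangent space of $\J$ can be identified with $\Hs$ in such a way that
$\langle d\alpha,h\rangle=\re\Omega_h$. In particular, $dA(x)$ is singular if and
only if some non-zero $h\in\Hs$ satisfies $\Omega_h(x_j)=0$ for all $j$.

For a polynomial $s$, the function $f_s=(e^sf)_-$ belongs to $\cls_g$ and has the
same branch points as $f$. As $s$ ranges over the polynomials of degree at most
$g$, the map $s\mapsto\tau(f_s)$ is affine and onto $\J$.
\end{prop}

\begin{proof}
The harmonic form $\re(k\,dz)$ vanishes along $\partial S_0$. If it is the
differential of a function vanishing on $\partial S_0$, then it is zero by the
maximum principle. So $h\mapsto\re(k\,dz)$ is injective into
$H^1(S_0,\partial S_0;\R)$. Both spaces have dimension $2g+1$, so it is
bijective. By duality, each cycle $\gamma$ determines an $h$ such that
$\re(k\,dz)=d\Phi$, where $\Phi$ vanishes on $\partial S_0$ and has a unit jump
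across $\gamma$. With the appropriate sign of the jump, Green's formula for the
pair $v,\Phi$ reads
\begin{equation}\label{eq:green}
\frac1{2\pi}\int_\gamma*dv=\int_\T(v^+-v^-)\frac h{|P|}\,d\lambda
+\sum_i n_i\Phi(\xi_i),
\end{equation}
where $v$ has the singularities $n_i\log|\cdot-\xi_i|$.

Taking $v=u$ and $\gamma=\T^-$, we see that the $h$ attached to $\T^-$ does not
belong to $\Hs$. For functions of zero flux, we may subtract from $\gamma$ a real
multiple of $\T^-$, and so assume that $h\in\Hs$. This identifies $\Hs$ with
$H_1(S_0,\R)/\R\T^-$, which is the cotangent space of $\J$.

Now take $v=v_\xi$ and write $\zeta=z(\xi)$. As $h\in\Hs$, the scaling of $m_\xi$
does not matter. By Cauchy's formula, the differential of
$\zeta\mapsto\int\log|z-\zeta|\,h|P|^{-1}d\lambda(z)$ is $-\re(k_+d\zeta)$ in
$\D$ and $\re(k_-d\zeta)$ outside. The term $\Phi(\xi)$ is present only for
$\xi\in S_0$. It vanishes on $\T^+$ and contributes $\re(k\,d\zeta)$. The first
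assertion follows.

The function $f_s=e^sf-(e^sf)_+$ solves a quadratic equation with the same $a$
and $\Lambda$, and with $\rho$ replaced by $\rho e^s$. By \eqref{eq:green}, this
changes the period of $v_f$ attached to $h\in\Hs$ by
$-\int\re s\cdot h|P|^{-1}d\lambda$. Given $h\neq0$, this is non-zero when
$\re s=h$ on $\T$. Hence the map is onto.
\end{proof}

\subsection{Reduction to finite dimension}

Fix a sequence $\delta_n=e^{-o(n)}$. Let $X_n$ be the set of $x\in S^g$ such that
$\dist(z_j,\T)>\delta_n$ for all $j$.

\begin{prop}\label{prop:reduce}
For large $n$ there is a smooth symmetric map $\epsilon_n$ from $X_n$ to the Lie
algebra of $\J$, with $|\epsilon_n|+|d\epsilon_n|\leq\kappa^n$, that has the
following property. A point $x\in X_n$ is the divisor of a critical pair of
degree $n$ if and only if
\begin{equation}\label{eq:reduced}
A(x)+\epsilon_n(x)=\theta_n,
\end{equation}
and this pair is unique.
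\end{prop}

\begin{proof}
For $x\in X_n$ and $\eta\in\W$, let $Z$ be a multivalued meromorphic function
with $\log|Z|=V(x,\eta)$. The flux of $V$ is an integer, so each branch of $Z$ is
single-valued near each boundary circle. Fix an arc from $\T^-$ to $\T^+$. Choose
a branch near $\T^-$, continue it along this arc to $\T^+$, and let
$\varrho(x,\eta)=Z^+/Z^-$. This ratio does not depend on the chosen branch. It
factors according to the terms of $V$:
\[
\varrho(x,\eta)=\varrho_u^n\,\varrho_f\prod_j\varrho_{x_j}\cdot\exp(K\eta).
\]

We estimate the factors. Near each boundary circle, $v^\eta$ is the Poisson
integral of its boundary values plus a harmonic function that extends by
reflection. So $K$ is a bounded real-linear operator on $\W$. The functions
$\varrho_u$ and $\varrho_f$ are real-analytic on $\T$, and
$|\varrho_u|=e^{-u_0}$. Since $\|\cdot\|_\W\leq C\|\cdot\|_{C^1}$, we get
$\|\varrho_u^n\|_\W\leq Cne^{-nu_0}$. Finally, $v_\xi$ is the solution of a
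Dirichlet problem with data $\log|m_\xi|$, minus the Green function with pole at
$\xi$ if $\xi\in S_0$. The Green function extends to the double of $S_0$, with
singularities only at $\xi$ and its mirror image. It follows that $\varrho_\xi$
and its first derivatives in $\xi$ have $C^1(\T)$-norms at most
$C\dist(z(\xi),\T)^{-C}$. Altogether, $\varrho$ and its derivatives in $x$ and
$\eta$ have norms at most $\kappa^n$ for $x\in X_n$ and $\|\eta\|_\W\leq1$.

Hence $\eta\mapsto-\log(1-\varrho(x,\eta))$ is a contraction of the unit ball of
$\W$. Its fixed point $\eta_n(x)$ is smooth in $x$. The fixed point and its first
derivatives have norms at most $\kappa^n$. We put
$\epsilon_n(x)=\ell(\eta_n(x))$.

Suppose that a critical pair has divisor $x\in X_n$. By
Proposition~\ref{prop:apriori}, \eqref{eq:Zpm}, and \eqref{eq:exact}, its
function $\eta$ is the fixed point $\eta_n(x)$. Thus \eqref{eq:reduced} holds.
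Also, $x$ determines $|Z|$, and hence the pair.

Conversely, suppose that \eqref{eq:reduced} holds, and take $\eta=\eta_n(x)$.
Then $\chi(V)=0$, so $Z$ is single-valued. It is continuous up to
$\partial S_0$. Write $Z=\Pi-BF$ by Lemma~\ref{lem:module}. By \eqref{eq:norm}
and the fixed point equation,
\[
B=\frac{a}{\rho w}Z^-(1-\varrho)=\frac a{\rho w}Z^-\exp(-\eta)\quad\text{on }\T.
\]
The boundary values and the flux of $V$ show that $|B|=1$ on $\T$ and that $B$
has winding number $n$. So $B$ is a Blaschke product of degree $n$. Let
$m=\prod m_{x_j}$. The function $N=-aZZ^*/\rho$ has the same zeros in $\D$ as
$m$, and on $\T$ its modulus is a constant multiple of $|m\exp(\eta_+)|$. Hence
$N=\mathrm{const}\cdot m\exp(\eta_+)$, and
\[
B^2f-\Pi B=-BZ^+=\frac Nw\exp(-\eta)
=\mathrm{const}\cdot\frac mw\exp(-\eta_-)\in\bar H_0^2 .
\]
Thus $(\Pi,B)$ is a critical pair, and its divisor is $x$.
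\end{proof}

\section{The Hessian Form}
\label{sec:hess}

\subsection{The Hessian at a critical point}

Let $r=p/q=\Pi/B$ be a critical point of degree $n$. Consider the curve
$r_t=(p+tp_1)/(q+tq_1)$, where $p_1,q_1$ have degree less than $n$. Its tangent
vector is $\dot r=(p_1q-pq_1)/q^2$, and
$r_t=r+t\dot r-t^2(q_1/q)\dot r+O(t^3)$. The map
$\dot r\mapsto\varphi=B^2\dot r$ is an isometry of the tangent space onto
$H^2\ominus B^2H^2$. Since $\bar e=zB^2G^\sigma$ on $\T$, the coefficient of
$t^2$ in $\|f-r_t\|^2$ is
\[
\|\varphi\|^2+2\re\int_\T z\,\frac{q_1}q\,\varphi\,G^\sigma\,d\lambda .
\]
We have $\varphi=B^2p_1/q-\Pi B\,q_1/q$. So $q_1/q+\varphi/(\Pi B)$ is
holomorphic at the zeros of $B$. By the residue theorem, half the Hessian is
\begin{equation}\label{eq:hess}
\mathcal Q(\varphi)=\|\varphi\|^2
-2\re\sum_{B=0}\res\frac{\varphi^2G^\sigma}{\Pi B}.
\end{equation}
This formula makes sense for all $\varphi\in H^2$, and the sum depends only on
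$\varphi$ modulo $B$. Extending $\mathcal Q$ to $H^2$ thus adds an orthogonal
positive definite summand on $B^2H^2$. It changes neither the number of negative
squares nor the kernel.

\begin{prop}\label{prop:hess}
If the divisor $x$ of $r$ satisfies $\dist(x,Y_0)\geq e^{-o(n)}$, then for large
$n$
\[
|\mathcal Q(\varphi)-Q_x(\varphi)|\leq\kappa^n\|\varphi\|^2,\qquad\varphi\in H^2,
\]
where $Q_x$ is formed with the polynomial $m$ of \eqref{eq:fact}.
\end{prop}

\begin{proof}
The zeros of $N$ in $\overline\D$ are the points $z_j$ with $|z_j|<1$, and they
are simple. At such a point
\begin{equation}\label{eq:iso}
2a\Pi+bB=\rho y_jB,\qquad b\Pi+2cB=-\rho y_j\Pi.
\end{equation}
Indeed, if $B(z_j)\neq0$, then $\Pi/B=F(x_j)$. This gives the first relation, and
the second follows from $N(z_j)=0$. If $B(z_j)=0$, then $x_j$ is a pole of $F$,
where $a=0$ and $b=-\rho y_j$.

Consider the meromorphic function
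\[
M=-\frac{2a\Pi+bB}{\rho NB}=\frac2{\Pi B}+\frac{b\Pi+2cB}{\rho N\Pi}.
\]
Its poles in $\overline\D$ are among the zeros of $B$ and $N$. At a zero of $B$
that is not a zero of $N$, it has the principal part of $2/(\Pi B)$. By
\eqref{eq:iso}, each $z_j$ contributes a further simple pole with residue
$-y_j/N'(z_j)$, whether or not $B(z_j)=0$. On $\T$ we have
$M=-(w-2ae/\rho)/N$. Applying the residue theorem to $\varphi^2G^\sigma M$, we
turn \eqref{eq:hess} into
\[
\mathcal Q(\varphi)=\|\varphi\|^2
+\re\int_\T z\varphi^2G^\sigma\,\frac{w-2ae/\rho}N\,d\lambda
-\re\sum_{|z_j|<1}y_j\frac{G^\sigma(z_j)\varphi(z_j)^2}{N'(z_j)}.
\]
By Proposition~\ref{prop:apriori}, $N=m(1+O(\kappa^n))$ and
$G^\sigma=(\widetilde m/\widetilde w)(1+O(\kappa^n))$ in $\overline\D$, and
$e=O(\kappa^n)$ on $\T$. Moreover, $|\widetilde m/m|=1$ on $\T$, while
$|\widetilde m(z_j)/m'(z_j)|\leq e^{o(n)}$ and
$|\varphi(z_j)|\leq e^{o(n)}\|\varphi\|$. Comparison with \eqref{eq:Q} completes
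the proof.
\end{proof}

\subsection{The limit form}

We regard $H^2$ as a real Hilbert space. The form $Q_x$ is then given by a
compact self-adjoint perturbation of the identity. It depends continuously on
$x\notin Y_0$, for a continuous local choice of $m$.

Let $J$ be the Jacobian determinant of $A$, a real-analytic function on the
compact set $S^g$. Its zeros lie in $Y$, so {\L}ojasiewicz's inequality \cite{BM}
gives
\begin{equation}\label{eq:loj}
|J(x)|\geq C^{-1}\dist(x,Y)^C.
\end{equation}

\begin{prop}\label{prop:limit}
Let $x\notin Y_0$, and let $l$ be the number of $j$ with $|z_j|<1$. Then
$\iota(x)\leq l$, and $Q_x$ is degenerate if and only if $J(x)=0$. If
$\delta=\dist(x,Y)>0$, the operator of $Q_x$ has an inverse of norm at most
$C\delta^{-C}$.
\end{prop}

\begin{proof}
Scale $m$ so that $\max_\T|m|=1$. We use the variable
$\psi=\varphi\widetilde m/\widetilde w$, which ranges over $\widetilde mH^2$. On
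$\T$ we have $z\psi=\varphi\,\overline{m/w}$. So \eqref{eq:Q} becomes
\begin{equation}\label{eq:Qpsi}
Q_x=Q^0(\psi)-\re\sum_{|z_j|<1}
\frac{y_j\widetilde w(z_j)\psi(z_j)^2}{(\widetilde mm')(z_j)},\qquad
Q^0(\psi)=2\int_\T(\re z\psi)^2\frac{|P|}{|m|^2}\,d\lambda .
\end{equation}
The form $Q^0$ is positive definite, because
$2\int(\re z\psi)^2d\lambda=\|\psi\|^2$. Each of the $l$ other terms is
non-negative on a real hyperplane. Hence $\iota(x)\leq l$.

Let $\Hs_x$ be the space of those $h\in\Hs$ for which $\Omega_h(x_j)=0$ whenever
$|z_j|>1$. Its dimension is at least $2l$. By \eqref{eq:kpm}, $h\in\Hs_x$ if and
only if $k_+\in\widetilde mH^2$. Let $h\in\Hs_x$ and $\psi\in\widetilde mH^2$.
Using \eqref{eq:kpm} and the identity $|m|^2=z^{-g}m\widetilde m$ on $\T$, we
compute the polar form of $Q^0$:
\begin{equation}\label{eq:Q0}
Q^0(k_+,\psi)=\re\int_\T\frac{zH\psi}{m\widetilde m}\,d\lambda
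=\re\sum_{|z_j|<1}\frac{H(z_j)\psi(z_j)}{(\widetilde mm')(z_j)}.
\end{equation}
Consequently,
\begin{equation}\label{eq:pair}
Q_x(k_+,\psi)=\re\sum_{|z_j|<1}
\frac{(H-y\widetilde wk_+)(x_j)\,\psi(z_j)}{(\widetilde mm')(z_j)}.
\end{equation}
Note that $H-y\widetilde wk_+$ is the quotient of $\Omega_h$ by the differential
$dz/(y\widetilde w)$, which has neither zeros nor poles on $S_0$.

Taking $\psi=k_+$ in \eqref{eq:Q0} shows that the map
$L_1:h\mapsto(k_+(z_j))_{|z_j|<1}$ is injective on $\Hs_x$. So it is an
isomorphism onto $\C^l$. Thus $\widetilde mH^2$ is the direct sum of
$\{k_+:h\in\Hs_x\}$ and of the subspace of functions vanishing at these $z_j$.
The sum is orthogonal for both $Q^0$ and $Q_x$, and $Q_x=Q^0$ on the second
summand. On the first summand, \eqref{eq:pair} is a nondegenerate pairing between
the values of $L_1$ and those of
$L_2:h\mapsto((H-y\widetilde wk_+)(x_j))_{|z_j|<1}$. Hence $Q_x$ is degenerate if
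and only if $L_2$ has a kernel in $\Hs_x$. By Proposition~\ref{prop:dA}, this
means that $J(x)=0$.

It remains to follow the constants when $\delta>0$. The norms $\|\varphi\|$,
$\|\psi\|$, and $Q^0(\psi)^{1/2}$ are comparable within a factor $C\delta^{-C}$.
The numbers $|(\widetilde mm')(z_j)|$ lie between $C^{-1}\delta^C$ and $C$. We
have $Q^0(k_+)=\frac12\int h^2|P|^{-1}|m|^{-2}d\lambda\geq C^{-1}\|h\|^2$, so
\eqref{eq:Q0} gives $\|L_1^{-1}\|\leq C\delta^{-C}$. Finally,
$\|L_2^{-1}\|\leq C/|J(x)|\leq C\delta^{-C}$ by \eqref{eq:loj}. These bounds
prove the last assertion.
\end{proof}

In particular, $\iota$ is locally constant off $Y$. If all the $z_j$ are distinct
and lie outside $\overline\D$, then $Q_x=Q^0$, so that $\iota(x)=0$ and
$J(x)\neq0$. Since $S^g$ is connected, $J$ does not vanish on any open set, and
$Y$ is nowhere dense. The next lemma produces points of positive index.

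\begin{lem}\label{lem:saddle}
Let $g\geq1$, and fix distinct points $x_2,\dots,x_g$ in $S\setminus S_0$. Then
$\iota(x)=1$ for all $x_1\notin\T^-$ close enough to $\T^-$.
\end{lem}

\begin{proof}
We know that $\iota(x)\leq1$. Fix $r_0<1$ such that $w$ is holomorphic in
$\{|z|\geq r_0\}$. In \eqref{eq:Q}, move the integral to the circle
$\{|z|=r_0\}$. Since $y_1=-w(z_1)$, we get
\[
Q_x(\varphi)=\|\varphi\|^2+\re\frac1{2\pi i}\int_{|z|=r_0}
\varphi^2\frac{\widetilde mw}{m\widetilde w}\,dz
+2\re\frac{w\widetilde m\varphi^2}{\widetilde wm'}(z_1).
\]
Let $\varphi$ be a unimodular multiple of $\sqrt{1-|z_1|^2}/(1-\bar z_1z)$. As
$|z_1|\to1$, the integral tends to $0$, and
$|\widetilde m(z_1)/m'(z_1)|\sim1-|z_1|^2$. So the last fraction tends to $1$ in
modulus. With a suitable choice of the multiple, $Q_x(\varphi)\to-1$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main}, \ref{thm:count}, and~\ref{thm:fail}}
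\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:main}}

The map $A$ is Lipschitz. So every $x$ with $\dist(A(x),\theta_n)\leq\kappa^n$
satisfies $\dist(x,Y)\geq e^{-o(n)}$, uniformly in $x$. We may therefore choose
$\delta_n=e^{-o(n)}$ such that $X_n$ contains the ball of radius $\delta_n$ about
each such $x$. By Proposition~\ref{prop:divisor}, this applies to the divisors of
all critical pairs of degree $n$. By Proposition~\ref{prop:reduce}, the critical
pairs correspond one-to-one to the unordered solutions of \eqref{eq:reduced}. A
common zero of $\Pi$ and $B$ would be a multiple zero of $N$, which is impossible
as $x\notin Y_0$. So these pairs are exactly the critical points of degree $n$.

Let $x$ solve \eqref{eq:model} or \eqref{eq:reduced}. By \eqref{eq:loj},
$\|dA(x)^{-1}\|\leq e^{o(n)}$. The second derivatives of $A$ are bounded, and
$\epsilon_n$ is at most $\kappa^n$ in the $C^1$-norm. By the inverse function
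theorem, there is a radius $e^{-o(n)}$, independent of $x$, such that each of the
two equations has exactly one solution in the ball of this radius about $x$. The
two solutions are within $\kappa^n$ of each other. This gives a bijection between
the solutions of \eqref{eq:model} and those of \eqref{eq:reduced}, compatible
with permutations.

Let $x'$ be the divisor of the critical point attached to a solution $x$ of
\eqref{eq:model}. By Propositions~\ref{prop:hess} and~\ref{prop:limit}, the
Hessian is nondegenerate and has $\iota(x')$ negative squares. We have
$\iota(x')=\iota(x)$, as both points lie in a ball that misses $Y$. Finally,
$|f-r|=|Z^+|=\exp V(x',\eta)$ on $\T^+$. Replacing $x'$ by $x$ and $\eta$ by $0$
changes this by a factor $1+O(\kappa^n)$, which gives \eqref{eq:err}. \qed

\subsection{Proof of Theorem~\ref{thm:count}}

We may assume that $g\geq1$. The set $Y$ is compact and semianalytic, so $\Sigma$
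is compact and subanalytic. It has measure zero by Sard's theorem. We use two
standard facts from \cite{BM}. First, the complement of a subanalytic set in a
compact manifold has finitely many components. Second, a compact subanalytic set
is the image of a compact analytic manifold of the same dimension under an
analytic map. The second fact implies that the $\delta$-neighborhood of $\Sigma$
has measure $O(\delta)$.

The boundary of $S^g$ lies in $Y$. So $A$ is a proper local diffeomorphism over
$\J\setminus\Sigma$, that is, a finite covering of each chamber. Since $\iota$ is
locally constant off $Y$, the $N_i$ are constant on chambers. Given
$\theta\notin\Sigma$, Proposition~\ref{prop:dA} provides a function with these
branch points and with $\tau=-\theta$. Apply Theorem~\ref{thm:main} to it along
degrees for which $n\omega\to0$. A best approximant is a critical point of index
$0$, so $N_0(\theta)\geq1$.

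(i) The set of $\tau\in\J$ with $\dist(-n\omega-\tau,\Sigma)<n^{-2}$ has measure
$O(n^{-2})$. By the Borel--Cantelli lemma, almost every $\tau$ belongs to only
finitely many of these sets. By Proposition~\ref{prop:dA}, this is true of
$\tau(f_s)$ for almost every $s$. Now apply Theorem~\ref{thm:main}.

(ii) Suppose that the multiples of $\omega$ are dense in $\J$. Then $\theta_n$ is
equidistributed. Since $\Sigma$ is closed and has measure zero, the degrees with
$\dist(\theta_n,\Sigma)\geq1/n$ have density one, and both assertions follow from
Theorem~\ref{thm:main}.

It remains to prove that the multiples of $\omega$ are dense for almost all
branch points. If they are not dense, then $\omega(\gamma)=0$ for some integral
cycle $\gamma$ that is not a multiple of $\T^-$. The form $du$ equals
$\re(k\,dz)$, where $h$ is determined by linear conditions on the periods. So
$\int_\gamma*du$ is a real-analytic function on the universal cover of the
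configuration space of the branch points. There are countably many cycles, so it
suffices to show that this function is not constant.

Suppose that it is. Then all images of $\gamma$ under the braid group have the
same period. An arc joining two branch points lifts to a cycle $\gamma'$. By the
Picard--Lefschetz formula, exchanging the two points along the arc maps $\gamma$
to $\gamma\pm(\gamma\cdot\gamma')\gamma'$. The cycles $\gamma'$ generate
$H_1(S_0,\Z)$, and the braid group permutes them transitively up to sign. The
kernel of the intersection form is $\Z\T^-$, so $\gamma\cdot\gamma'\neq0$ for
some $\gamma'$. The period of $*du$ along this $\gamma'$ vanishes identically.
The same is then true of every $\gamma'$, and hence of $\T^-$. But $u$ has flux
$1$, a contradiction. \qed

\subsection{Proof of Theorem~\ref{thm:fail}}

By Lemma~\ref{lem:saddle} and the density of $S^g\setminus Y$, there is a point
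$x\notin Y$ with $\iota(x)=1$. The map $A$ is open near $x$, so $N_1\geq1$ on
some chamber. Since $N_0\geq1$ on every chamber, the assertions about degrees
follow from those about chambers and from Theorem~\ref{thm:count}(ii).

It remains to find a chamber with $N_0\geq2$ when $g=1$. In this case $A=\alpha$.
Choose a basis $h_1,h_2$ of $\Hs$, with associated $H_i,k_i,\Omega_i$. The
function $t=\Omega_1/\Omega_2$ is meromorphic on $S$. It is not constant, because
the parts of $\Omega_1,\Omega_2$ that are odd in $y$ have the non-constant ratio
$H_1/H_2$. Up to a positive factor, $J$ equals $\pm\im t$. We order the basis so
that $\im t>0$ on $S\setminus S_0$, where $J\neq0$. Let
$\mathcal D=\{\im t>0\}$.

\smallskip
\noindent\emph{Step 1: off $Y$, we have $\iota(\xi)=0$ if and only if
$\xi\in\mathcal D$.}
This is clear outside $S_0$. For $\xi\in S_0$ we have $\iota(\xi)\leq1$. So
$\iota(\xi)=0$ exactly when the form \eqref{eq:pair} on $\Hs$ has positive
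determinant. The pairing $\re(\zeta\zeta')$ on $\C$ has determinant $-1$. So the
condition is that $h\mapsto\Omega_h(\xi)$ and $h\mapsto k_+(z(\xi))$ induce
opposite orientations of $\Hs$. By \eqref{eq:kpm}, the orientation induced by the
second map is opposite to the one induced by $h\mapsto\Omega_h(\xi')$ for
$\xi'\in S\setminus S_0$. This proves the claim.

Thus $N_0(\theta)$ is the number of preimages of $\theta$ in $\mathcal D$. By
Lemma~\ref{lem:saddle}, $\mathcal D$ stays away from $\T^-$. Its boundary
consists of finitely many analytic arcs on which $t$ is real or infinite. Write
$\Omega_2=\Upsilon\,dt$, with $\Upsilon$ meromorphic on $S$. In linear
coordinates on $\J$,
\[
\alpha=(\alpha_1,\alpha_2)
=\Bigl(\re\int t\Upsilon\,dt,\ \re\int\Upsilon\,dt\Bigr).
\]

\smallskip
\noindent\emph{Step 2: $\re\Upsilon$ does not vanish identically on
$\partial\mathcal D$.}
Suppose that it does. The map $t$ from $\mathcal D$ to the upper half-plane is
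proper, hence of finite degree. The elementary symmetric functions of the values
of $i\Upsilon$ on its fibers are meromorphic in the half-plane. They are real on
the real axis, apart from finitely many points near which they grow at most like
a power. By reflection they are rational. So $R(t,\Upsilon)=0$ for some non-zero
polynomial $R$, and this relation persists under analytic continuation.

Near $\T^+$ we have $\Omega_i=k_{i,-}dz$. Choose a branch point $\beta\neq0$.
Continuation along a loop in $\overline\D$ around $\beta$ fixes $k_+$ and changes
the sign of $k$. Continuation along a loop outside $\D$ around $1/\bar\beta$
fixes $k_-$ and changes the sign of $k$. As $k=k_++k_-$, the two loops in
succession carry $k_-+2jk$ to $k_-+2(j+1)k$. Hence the relation
$R(t,\Upsilon)=0$ holds for
\[
t=\frac{k_{1,-}+2jk_1}{k_{2,-}+2jk_2},\qquad
\Upsilon=\frac{k_{2,-}+2jk_2}{dt/dz},\qquad j=0,1,2,\dots
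\]
Let $j\to\infty$ at a generic point $z$ near $\T$. Then $t\to(H_1/H_2)(z)$ and
$\Upsilon\to\infty$. So the leading coefficient of $R$, as a polynomial in
$\Upsilon$, vanishes at $(H_1/H_2)(z)$. Since $H_1/H_2$ is not constant, this
coefficient is zero, a contradiction.

\smallskip
\noindent\emph{Step 3: counting across a fold.}
The local geometry used here is familiar for planar harmonic maps \cite{Ly}.
Consider a point of $\partial\mathcal D$ where $t$ is a local coordinate, with
value $t_0\in\R$, and where $\re\Upsilon_0\neq0$ for $\Upsilon_0=\Upsilon(t_0)$.
The Jacobian vanishes there to first order. The kernel of $d\alpha$ has the
direction $i\bar\Upsilon_0$, which is transversal to the real axis. So $\alpha$
has a Whitney fold at this point. Up to a constant,
\[
\alpha_1-t_0\alpha_2=\tfrac12\re\bigl(\Upsilon_0(t-t_0)^2\bigr)+O(|t-t_0|^3).
\]
The quadratic term has the sign of $\re\Upsilon_0$ in the real direction, and the
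opposite sign in the direction of the kernel. Hence the image of the boundary arc
has non-zero curvature. Moreover, the adjacent part of $\mathcal D$ is mapped
one-to-one onto the \emph{outer} side of this curve, by which we mean the side
that contains its tangent line.

By Step 2, such folds exist. The points of $\partial\mathcal D$ that are not
folds form a finite set, together with arcs on which $\re\Upsilon\equiv0$ and
$\alpha$ is constant. So they have finitely many images. Choose $\theta$ on the
image of a fold arc, avoiding these images and those of the common zeros of
$\Omega_1$ and $\Omega_2$. Avoid also the countably many points where the images
of two fold arcs meet without coinciding locally.

The preimages of $\theta$ in $\mathcal D$ are then regular points of $\alpha$.
They contribute equally to $N_0$ on both sides of the curve. The preimages on
$\partial\mathcal D$ are folds with the same image curve near $\theta$. Each of
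them contributes one point on the outer side and none on the other. So $N_0$ is
strictly larger on the outer side than on the other side, where it is at least
$1$. \qed

\section{Proof of Theorem~\ref{thm:markov}}
\label{sec:markov}

Let $r=\Pi/B$ be a real critical point of large degree, with $\Pi$ and $B$ real.
We first show that its divisor lies in $X_\R$.

Relation \eqref{eq:rho} holds throughout $\D\setminus E$, so the jump of $f$
across $E$ is $\rho w^+/a$, where $w^+$ is the boundary value from above. Since
$f$ is a Markov function, $\rho w^+/(ia)$ is negative inside every interval of
$E$. The sign of $w^+/i$ alternates from one interval to the next, and hence so
does that of $a/\rho$. Inside the intervals $\Delta<0$, so $N$ has there the sign
of $-a/\rho$. Therefore $N$ has a zero in each of the $g$ closed gaps. By
\eqref{eq:fact}, these are all the zeros of $m$, and the claim follows.

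The Hessian of the real problem is the restriction of \eqref{eq:hess} to real
$\varphi$. By Proposition~\ref{prop:hess}, it is within $\kappa^n$ of $Q_x^\R$.

\smallskip
(i) As $X_\R$ is compact, the forms $Q_x^\R$ are uniformly positive definite. So
in large degree every real critical point is a nondegenerate local minimum of the
real problem. For a Markov function with infinite support, this implies that
there is only one. That is the form in which the index theorem \cite{BO} is used
in \cite{BW,BStW01}. It applies because such a function has no reducible real
critical points, and none on the boundary of the parameter set.

\smallskip
(ii) The $g$ ovals, together with loops on the sheet of $\T^+$ around $g$ of the
intervals, form a basis of $H_1(S_0,\Z)/\Z\T^-$. By conjugate symmetry, $\omega$
vanishes on the ovals. On the loops it equals, up to sign, the Green equilibrium
masses of the intervals. So $\theta_n$ is equidistributed in the $g$-dimensional
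set $\J_\R$ of characters that agree with $-\tau$ on the ovals.

By symmetry again, $\tau$ and $A(x)$, for $x\in X_\R$, take values in
$\{0,\frac12\}$ on the ovals. By continuity, these values do not depend on $x$.
Real critical points exist in all degrees, so Proposition~\ref{prop:divisor}
shows that $A(X_\R)\subset\J_\R$.

When all the $x_j$ are ramification points, $Q_x=Q^0$ by \eqref{eq:Qpsi}, and so
$J(x)\neq0$. Hence $J\neq0$ on a dense subset of $X_\R$. We can therefore find
$x\in X_\R\setminus Y$ such that $Q_x^\R$ takes a negative value. Take a small
ball about $x$ that is invariant under conjugation. For a set of degrees of
positive density, $\theta_n$ is so close to $A(x)$ that \eqref{eq:reduced} has
exactly one solution in this ball. The corresponding critical point equals its
conjugate, so it is real. Its real Hessian takes a negative value, so it differs
from the best real approximant.

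\smallskip
(iii) Here $g=1$. The function $h=z+1/z$ belongs to $\Hs$ by symmetry, and
$H=1+z^2$. The proof of Proposition~\ref{prop:limit}, restricted to real
functions, shows that $Q_x^\R$ is the orthogonal sum of a positive definite form
and of its restriction to the line spanned by $k_+$. For $x=(z,y)$ on the oval we
take $m$ monic. Then \eqref{eq:pair} gives
\begin{equation}\label{eq:two}
Q_x(k_+)=\frac{\bigl(1+z^2-y\,\widetilde w(z)k_+(z)\bigr)\,k_+(z)}{1-z^2}.
\end{equation}
As a function of $\zeta=z^2$, the function $k=(1+\zeta)/(w\widetilde w)$ is
holomorphic off $[\beta^2,\beta'^2]\cup[\beta'^{-2},\beta^{-2}]$ and vanishes at
infinity. Its boundary values from above on the second cut have positive
imaginary part. Hence $k_+=\int(t-\zeta)^{-1}d\sigma(t)$ for a positive measure
$\sigma$ on $[\beta'^{-2},\beta^{-2}]$. In particular, $k_+>0$ in the gap. For
$0\leq\zeta<\beta^2$, the logarithmic derivative of
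$|y|\widetilde wk_+/(1+\zeta)$ with respect to $\zeta$ is at most
\[
-\frac1{2(\beta^2-\zeta)}-\frac1{2(\beta'^2-\zeta)}+\frac1{\beta'^{-2}-\zeta}<0 .
\]
So this quotient is largest at $z=0$, where it equals
$\beta\beta'k_+(0)=\beta\beta'\int k\,d\lambda=\Xi$. If $\Xi<1$, then
\eqref{eq:two} is positive on the whole oval, which proves the first assertion.

Now let $\Xi>1$ and $f=(z^2-\beta\beta'-w)/z$. Since $w(0)=-\beta\beta'$, this is
an odd Markov function, with density $|w(t)|/(\pi|t|)$ on $E$. It satisfies
\[
zf^2-2(z^2-\beta\beta')f+(\beta'-\beta)^2z=0,\qquad\Delta=4P,
\]
so it belongs to $\mathbf M(E)$. The only pole of $F=(z^2-\beta\beta'-y)/z$ is
$x=(0,\beta\beta')$.

Suppose that the best approximant of some large odd degree is unique. Then it is
real and odd, so it has a pole at $0$. Thus $B(0)=0$, and $Z=\Pi-BF$ is finite at
$x$. This means that its divisor is $x$. By \eqref{eq:two},
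$Q_x(k_+)=(1-\Xi)k_+(0)<0$. By Proposition~\ref{prop:hess}, the Hessian takes a
negative value, which is impossible at a minimum. The same argument applies to
best approximants with real coefficients. \qed

\begin{thebibliography}{99}
\small

\bibitem{B06} L.~Baratchart, \emph{A remark on uniqueness of best rational
approximants of degree 1 in $L^2$ of the circle}, Electron. Trans. Numer. Anal.
25 (2006), 54--66.

\bibitem{BO} L.~Baratchart and M.~Olivi, \emph{Index of critical points in
$l^2$-approximation}, Systems Control Lett. 10 (1988), 167--174.

\bibitem{BSW} L.~Baratchart, E.~B.~Saff, and F.~Wielonsky, \emph{A criterion for
uniqueness of a critical point in $H^2$ rational approximation}, J. Anal. Math.
70 (1996), 225--266.

\bibitem{BStW99} L.~Baratchart, H.~Stahl, and F.~Wielonsky, \emph{Non-uniqueness
of rational best approximants}, J. Comput. Appl. Math. 105 (1999), 141--154.

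\bibitem{BStW01} L.~Baratchart, H.~Stahl, and F.~Wielonsky, \emph{Asymptotic
uniqueness of best rational approximants of given degree to Markov functions in
$L^2$ of the circle}, Constr. Approx. 17 (2001), 103--138.

\bibitem{BSY} L.~Baratchart, H.~Stahl, and M.~Yattselev, \emph{Weighted extremal
domains and best rational approximation}, Adv. Math. 229 (2012), 357--407;
arXiv:1108.4363.

\bibitem{BW} L.~Baratchart and F.~Wielonsky, \emph{Rational approximation in the
real Hardy space $H_2$ and Stieltjes integrals: a uniqueness theorem}, Constr.
Approx. 9 (1993), 1--21.

\bibitem{BY} L.~Baratchart and M.~Yattselev, \emph{Asymptotic uniqueness of best
rational approximants to complex Cauchy transforms in $L^2$ of the circle},
Contemp. Math. 507 (2010), 87--111; arXiv:0909.0461.

\bibitem{BM} E.~Bierstone and P.~D.~Milman, \emph{Semianalytic and subanalytic
sets}, Publ. Math. IH\'ES 67 (1988), 5--42.

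\bibitem{Du} P.~L.~Duren, \emph{Theory of $H^p$ Spaces}, Academic Press, 1970.

\bibitem{GAB} S.~Gugercin, A.~C.~Antoulas, and C.~Beattie, \emph{$\mathcal H_2$
model reduction for large-scale linear dynamical systems}, SIAM J. Matrix Anal.
Appl. 30 (2008), 609--638.

\bibitem{LKD} S.~Lagauw, L.~Kayser, and B.~De~Moor, \emph{Porteous meets Walsh:
counting critical points for $\mathcal H_2$-norm model order reduction using
algebraic geometry behind multiparameter eigenvalue problems}, arXiv:2611.00258.

\bibitem{Ly} A.~Lyzzaik, \emph{Local properties of light harmonic mappings},
Canad. J. Math. 44 (1992), 135--153.

\bibitem{NS} J.~Nuttall and S.~R.~Singh, \emph{Orthogonal polynomials and Pad\'e
approximants associated with a system of arcs}, J. Approx. Theory 21 (1977),
1--42.

\bibitem{St} H.~Stahl, \emph{Diagonal Pad\'e approximants to hyperelliptic
functions}, Ann. Fac. Sci. Toulouse Math. (6), special issue S5 (1996),
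121--193.

\bibitem{Su} S.~P.~Suetin, \emph{Uniform convergence of Pad\'e diagonal
approximants for hyperelliptic functions}, Sb. Math. 191 (2000), 1339--1373.

\bibitem{Wi} H.~Widom, \emph{Extremal polynomials associated with a system of
curves in the complex plane}, Adv. Math. 3 (1969), 127--232.

\bibitem{Y} M.~L.~Yattselev, \emph{On $L^2_\R$-best rational approximants to
Markov functions on several intervals}, arXiv:2202.00800.

\end{thebibliography}

\end{document}
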